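\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\1}{\mathbf 1}
\newcommand{\ep}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\Lext}{L_\ep^{\rm ext}}
\newcommand{\Lprop}{L_\ep^{\rm prop}}
\newcommand{\rl}{\underline r}
\newcommand{\ru}{\overline r}

\begin{document}

\title{\textbf{Exact asymptotics of the propagation threshold\\ in nonlocal diffusion equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
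\maketitle
\tableofcontents

\begin{abstract}
We study the critical lengths for extinction and propagation in bistable and ignition nonlocal diffusion equations, for step initial data whose height exceeds the threshold by a small $\ep$. Alfaro, Ducrot and Kang bounded these lengths for several families of kernels. We obtain an exact equivalent for each family, and asymptotic laws that hold for every even unimodal kernel: the threshold is given by the tail of a resolvent kernel in the ignition case, and by the position of a monostable front in the bistable case. For compactly supported kernels the second term is of order $-\ln\ln\frac1\ep$ in the bistable KPP case and $(\ln\frac1\ep)^{1/5}$ in the ignition case. We also give a necessary and sufficient condition for large data to propagate, with no moment assumption on the kernel.
\end{abstract}

\section{Introduction}

This work is concerned with the solution $u_L^\ep$ of
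\begin{equation}\label{eq}
\partial_tu=J*u-u+f(u),\quad t>0,\ x\in\R,\qquad u(0,\cdot)=(\theta+\ep)\1_{(-L,L)},
\end{equation}
where $J$ is a dispersal kernel, $f$ is a {\it bistable} or {\it ignition} nonlinearity with threshold $\theta$, and $0<\ep\le1-\theta$. We speak of {\it extinction} if $u_L^\ep(t,\cdot)\to0$ uniformly, and of {\it propagation} if $u_L^\ep(t,\cdot)\to1$ locally uniformly. We set
$$
\Lext:=\sup\{L>0:\text{extinction occurs}\},\qquad \Lprop:=\inf\{L>0:\text{propagation occurs}\},
$$
with $\sup\emptyset=0$ and $\inf\emptyset=+\infty$. Our aim is to find how these lengths diverge as $\ep\to0$.

For local diffusion, threshold phenomena are classical \cite{FM,Z,DM}. Alfaro, Ducrot and Faye \cite{ADF} showed that the critical lengths are then of order $\ln\frac1\ep$, with constants that differ by a factor of at least $2$. For nonlocal diffusion and data of height $1$, uniqueness of the critical length was studied by Zhang, Li and Yang \cite{ZLY} and recently by Hu \cite{Hu}, under the condition $f'<1$ and moment assumptions on $J$. Without the first condition pinning may occur \cite{BFRW,BCFF}. These works do not address the limit $\ep\to0$.

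To our knowledge, the best estimates in this limit are those of Alfaro, Ducrot and Kang \cite{ADK}. When $\widehat J(\xi)=1-a|\xi|^\beta+o(|\xi|^\beta)$ with $0<\beta<2$, they read
\begin{equation}\label{old}
C^-\ep^{-1/\beta}\le\Lext\le\Lprop\le C^+\Big(\frac1\ep\ln\frac1\ep\Big)^{1/\beta}.
\end{equation}
A similar gap is left for lighter algebraic tails, and wider ones for regularly varying and lognormal-type tails. For exponentially bounded kernels the order $\ln\frac1\ep$ is found, but not the constant. The upper bounds assume that $\Lprop<+\infty$, and \cite{ADK} asks whether this holds for kernels without a first moment. We close these gaps and answer this question.

\medskip

The following hypotheses are in force throughout.

\begin{assumption}[Dispersal kernel]\label{ass:J}
$J$ is nonnegative, even, nonincreasing on $(0,+\infty)$, and $\int_\R J=1$.
\end{assumption}

\begin{assumption}[Nonlinearity]\label{ass:f}
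$f$ is $M$-Lipschitz on $[0,1]$, vanishes at $0$, $\theta\in(0,1)$ and $1$, and is positive on $(\theta,1)$. On $(0,\theta)$, either $f<0$ (bistable case) or $f=0$ (ignition case).
\end{assumption}

We write
$$
\rl:=\liminf_{u\downarrow\theta}\frac{f(u)}{u-\theta},\qquad \ru:=\limsup_{u\downarrow\theta}\frac{f(u)}{u-\theta},
$$
and denote their common value by $r$ when they agree.

\medskip

Section \ref{s:prelim} gathers some tools and Section \ref{s:main} states the results. Sections \ref{s:ext} and \ref{s:nonext} give criteria for extinction and for propagation, and Section \ref{s:front} compares the bistable problem with a monostable front. The asymptotic estimates are derived in Section \ref{s:quant}. Section \ref{s:prop}, which relies only on Section \ref{s:prelim}, decides when $\Lprop$ is finite.

\section{Preliminaries}\label{s:prelim}

\subsection{Notations and basic facts}

Put $\D u:=J*u-u$. Let $X_t$ be the compound Poisson process with rate $1$ and jump density $J$, so that $e^{t\D}\varphi(x)=\mathbb E\,\varphi(x+X_t)$. We define
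$$
R_i(L):=\int_{|x|\ge L}J^{*(i)},\qquad R:=R_1,\qquad h(t,L):=\PP(|X_t|\ge L)=e^{-t}\sum_{i\ge1}\frac{t^i}{i!}R_i(L),
$$
and $U_L(t,\cdot):=e^{t\D}\1_{(-L,L)}$. The letter $C$ denotes positive constants that may change from line to line.

We use the comparison principle for bounded sub- and super-solutions that are Lipschitz in $t$, the inequalities holding for each $x$ and almost every $t$. In particular extinction persists when $\ep$ or $L$ decreases, and propagation persists when they increase. The flow preserves nonincreasing functions. It also preserves even functions that are nonincreasing in $|x|$, since this class is stable under convolution. Hence $h$ is nondecreasing in $t$, and
\begin{equation}\label{Uh}
h(t,L)\le1-U_L(t,x)\le h(t,L-|x|)\qquad(|x|<L),
\end{equation}
the first inequality being true for all $x$.

\begin{lemma}\label{lem:loc}
Let $u$ solve $\partial_tu=\D u+f(u)$ and let $y'=f(y)$, both with values in $[0,1]$. If $u(0,\cdot)\ge y(0)$ on $(x-K,x+K)$, then $u(t,x)\ge y(t)-e^{Mt}h(t,K)$. If $u(0,\cdot)\le y(0)$ there, then $u(t,x)\le y(t)+e^{Mt}h(t,K)$.
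\end{lemma}

\begin{proof}
Both $(y-u)_+$ and $(u-y)_+$ are sub-solutions of $\partial_tz=\D z+Mz$.
\end{proof}

Thus $u_L^\ep(T,\cdot)$ vanishes at infinity. If $u_L^\ep(T,0)\le\theta$, then $u_L^\ep(T+t,\cdot)\le e^{t\D}u_L^\ep(T,\cdot)$, which tends to $0$ uniformly. Therefore
\begin{equation}\label{die}
u_L^\ep(T,0)\le\theta\ \text{ for some }T\quad\Longrightarrow\quad\text{extinction.}
\end{equation}

\begin{lemma}\label{lem:tent}
Let $\chi(x)=\min(1,x_+/K)$ or $\chi(x)=(1-|x|/K)_+$. Then $\D\chi\ge-\nu_K\chi$, where
$$
\nu_K:=2\int_\R J(y)\min(1,|y|/K)\,dy\ \searrow\ 0\quad\text{as }K\to+\infty.
$$
\end{lemma}

\begin{proof}
We always have $\D\chi\ge-\nu_K/2$, which settles the case $\chi(x)\ge\frac12$. The case $\chi(x)=0$ is trivial. Otherwise $\chi$ is convex on $[x-K/2,x+K/2]$. As $J$ is even, $\D\chi(x)\ge-R(K/2)\chi(x)\ge-\nu_K\chi(x)$.
\end{proof}

\subsection{Estimates on the tails of the resolvent kernel}

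For $\rho>0$ we set
\begin{equation}\label{defE}
\E_\rho(L):=\theta\int_0^{\infty}\rho e^{-\rho t}h(t,L)\,dt=\theta\rho\sum_{i\ge1}\frac{R_i(L)}{(1+\rho)^{i+1}}.
\end{equation}
Let $\Phi(\la):=\int_\R e^{\la x}J(x)dx-1\in[0,+\infty]$. We call $J$ {\it exponentially bounded} if $\Phi(\la)<+\infty$ for some $\la>0$, and we then set
$$
\la_\rho:=\sup\{\la>0:\Phi(\la)\le\rho\},\qquad c(\rho):=\inf_{\la>0}\frac{\Phi(\la)+\rho}{\la}.
$$
Cram\'er's theorem \cite[Section 2.2]{DZ} states that, for $c>0$,
\begin{equation}\label{cramer}
\lim_{n\to\infty}\frac1n\ln\PP(X_n\ge cn)=-I(c),\qquad I(c):=\sup_{\la\ge0}\,(\la c-\Phi(\la)).
\end{equation}

\begin{lemma}\label{lem:E}
Let $\rho>0$ and $\de\in(0,1)$.
\begin{itemize}
\item[(i)] There is $\nu\in(0,\rho)$ such that $\E_{\rho_1}(L)\le(1+\de)\E_{\rho_2}((1-\de)L)$ for all $L>0$ and all $\rho-\nu\le\rho_1\le\rho_2\le\rho+\nu$.
\item[(ii)] $\E_\rho(L)\ge(1-o(1))\frac\theta\rho R((1+\de)L)$ as $L\to+\infty$.
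\item[(iii)] If $J$ is exponentially bounded, then $\ln\E_\rho(L)\sim-\la_\rho L$ as $L\to+\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Take an integer $n\ge1/\de$ and put $a=1-1/n$. Split $X_t$ into $n$ increments $\Delta_j$ over intervals of length $t/n$. Since $\sum_j(X_t-\Delta_j)=(n-1)X_t$, we have $h(t,L)\le n\,h(at,aL)$. For $\nu$ small, $\rho_1-a\rho_2\ge\rho/(2n)$, so that
$$
\theta\int_{t_0}^\infty\rho_1e^{-\rho_1t}h(t,L)\,dt\le\frac na\,e^{-\rho t_0/(2n)}\,\E_{\rho_2}(aL).
$$
Fix $t_0$ so that the prefactor is at most $\de/2$. The integral over $(0,t_0)$ is at most $e^{2\nu t_0}\E_{\rho_2}(aL)$, and it remains to reduce $\nu$.

$(ii)$ Write $p=R((1+\de)L)$. The event $|X_t|\ge L$ occurs if exactly one jump has size at least $(1+\de)L$ and the sum of the others lies in $[-\de L,\de L]$. By independence, $h(t,L)\ge tpe^{-tp}(1-h(t,\de L)-tp)$. We conclude by Fatou's lemma.

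$(iii)$ For $0<\la<\la_\rho$ we have $\Phi(\la)<\rho$ and $h(t,L)\le2e^{t\Phi(\la)-\la L}$, so $\E_\rho(L)\le Ce^{-\la L}$. Conversely, $\E_\rho(L)\ge\theta e^{-\rho n}h(n,L)$. With $n=\lceil L/c\rceil$, \eqref{cramer} gives $\liminf L^{-1}\ln\E_\rho(L)\ge-\la$, where $\la:=\inf_{c>0}(\rho+I(c))/c$. By convex duality $\Phi(\la)=\sup_{c\ge0}(\la c-I(c))\le\rho$, whence $\la\le\la_\rho$.
\end{proof}

\section{Main results}\label{s:main}

\subsection{Existence of a propagation threshold}

Let $g(u):=u-f(u)$ and $\overline g(u):=\max_{[0,u]}g$.

\begin{theorem}[Propagation threshold]\label{th:prop}
If
\begin{equation}\label{P}
\int_0^1\overline g(u)\,du<\frac12,
\end{equation}
then $\Lprop<+\infty$ for all $\ep\in(0,1-\theta]$. Otherwise $\Lprop=+\infty$ for all $\ep\in(0,1-\theta)$.
\end{theorem}

The criterion does not involve $J$. It always holds in the ignition case, and it reduces to $\int_0^1f>0$ when $g$ is nondecreasing. Monotone truncations of $g$ were introduced by Bates, Fife, Ren and Wang \cite{BFRW} to characterize standing fronts. The earlier propagation results \cite{BR,ADK,Hu} require at least a finite first moment.

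{\it From now on, except in Section \ref{s:prop}, we assume \eqref{P}.} This is thus equivalent to the propagation assumption of \cite{ADK}. An asymptotic formula for $L_\ep$ is understood to hold, as $\ep\to0$, for both $\Lext$ and $\Lprop$.

\subsection{Heavy tails}

We say that $J$ has {\it heavy tails} if $R>0$ and
\begin{equation}\label{H}
\ln\frac1{R(x)}\sim x\Lambda(x)\quad\text{as }x\to+\infty,\qquad\text{with $\Lambda$ nonincreasing and }\Lambda(+\infty)=0.
\end{equation}
This covers every kernel considered in \cite{ADK} that is not exponentially bounded. We denote by $Q$ the inverse function of $R$.

\begin{theorem}[Heavy tails]\label{th:heavy}
Assume \eqref{H}, $\rl>0$ and $\limsup_{u\uparrow\theta}\frac{f(u)}{u-\theta}\le\rl$. Let $\de\in(0,1)$. For $L$ large enough,
$$
\ep\le(1-\de)\frac\theta\ru R((1+\de)L)\ \Rightarrow\ \text{extinction},\qquad
\ep\ge(1+\de)\frac\theta\rl R((1-\de)L)\ \Rightarrow\ \text{propagation}.
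$$
\end{theorem}

The conditions on $f$ hold whenever $f'(\theta)$ exists and is positive. They also follow from the standing hypothesis of \cite{ADK}, which is that $f(u)\ge r^-(u-\theta)$ from $u=0$ to some level above $\theta$, with $r^->0$.

\begin{corollary}[Equivalents for heavy tails]\label{cor:heavy}
Assume in addition that $\limsup_{x\to\infty}R(sx)/R(x)<1$ for every $s>1$. Then
$$
(1-o(1))\,Q(\ru\ep/\theta)\le\Lext\le\Lprop\le(1+o(1))\,Q(\rl\ep/\theta).
$$
In particular $L_\ep\sim Q(r\ep/\theta)$ if $\rl=\ru=r$. If $R(sx)/R(x)\to0$ for every $s>1$, then $L_\ep\sim Q(\ep)$, whatever $\rl$ and $\ru$.
\end{corollary}

In the setting of \eqref{old} one has $R(x)\sim aC_\beta x^{-\beta}$ with $C_\beta=\frac2\pi\Gamma(\beta)\sin\frac{\pi\beta}2$, see \cite{Pit}. So the logarithm in \eqref{old} can be removed with no further hypothesis, and if $\rl=\ru=r$ then
$$
L_\ep\sim\Big(\frac{\theta aC_\beta}{r\ep}\Big)^{1/\beta}.
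$$

\subsection{Arbitrary kernels}

The next two theorems make no assumption on the tails.

\begin{theorem}[Ignition case]\label{th:ign}
Let $f$ be of the ignition type with $\rl=\ru=r>0$, and let $\de\in(0,1)$. For $L$ large enough,
$$
\ep\le(1-\de)\E_r((1+\de)L)\ \Rightarrow\ \text{extinction},\qquad
\ep\ge(1+\de)\E_r((1-\de)L)\ \Rightarrow\ \text{propagation}.
$$
\end{theorem}

In the bistable case, $F(s):=-f(\theta-s)$ is a monostable nonlinearity on $[0,\theta]$. Let $v$ solve
\begin{equation}\label{mono}
\partial_tv=\D v+F(v),\qquad v(0,\cdot)=\theta\1_{(-\infty,0]}.
\end{equation}
It describes the invasion of the state $u=\theta$ by the state $u=0$. Define
$$
m(t):=\sup\{x:v(t,x)\ge\theta/2\},\qquad T_\ep:=\int_{\ep/2}^{\theta/2}\frac{ds}{F(s)}.
$$

\begin{theorem}[Bistable case]\label{th:bist}
Let $f\in C^{1,\ga}([0,1])$, $0<\ga\le1$, be bistable with $f'(0)<0<f'(\theta)=r$. For each $\de\in(0,1]$ there is $K>0$ such that, for $\ep$ small enough,
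$$
m(T_\ep-\de)-K\le\Lext\le\Lprop\le m(T_\ep+\de)+K.
$$
\end{theorem}

Here $T_\ep=\frac1r\ln\frac1\ep+O(1)$. No KPP condition is imposed on $F$, and the front may accelerate.

\subsection{Light tails}

\begin{corollary}[Exponentially bounded kernels]\label{cor:light}
Let $J$ be exponentially bounded.
\begin{itemize}
\item[(i)] In the setting of Theorem \ref{th:ign}, $L_\ep\sim\frac1{\la_r}\ln\frac1\ep$.
\item[(ii)] In the setting of Theorem \ref{th:bist}, the spreading speed $c^*:=\lim_{t\to\infty}m(t)/t\in(0,+\infty)$ exists, and $L_\ep\sim\frac{c^*}r\ln\frac1\ep$. If $f(u)\ge r(u-\theta)$ on $[0,\theta]$, then $c^*=c(r)$.
\end{itemize}
\end{corollary}

\begin{theorem}[Second term]\label{th:second}
Let $J$ be compactly supported.
\begin{itemize}
\item[(i)] Let $f$ be of the ignition type, with $f(\theta+s)=rs+O(s^{1+\ga})$ as $s\downarrow0$ for some $r,\ga>0$. There are $C^\pm>0$ such that, for $\ep$ small enough,
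$$
\frac1{\la_r}\ln\frac1\ep+C^-\Big(\ln\frac1\ep\Big)^{1/5}\le\Lext\le\Lprop\le\frac1{\la_r}\ln\frac1\ep+C^+\Big(\ln\frac1\ep\Big)^{1/5}.
$$
\item[(ii)] Let $f$ be as in Theorem \ref{th:bist}, with $f(u)\ge r(u-\theta)$ on $[0,\theta]$, and let $\la^*$ be the minimizer defining $c(r)$. Then
$$
L_\ep=\frac{c(r)}r\ln\frac1\ep-\frac3{2\la^*}\ln\ln\frac1\ep+O(1).
$$
\end{itemize}
\end{theorem}

\subsection{Summary and comments}

For the families of \cite{ADK}, and $f$ as above with $\rl=\ru=r$, the results read as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|}
\hline
Tails & Equivalent of $L_\ep$\\
\hline
$R(x)\sim Ax^{-\alpha}$, $\alpha>0$ & $(\theta A/(r\ep))^{1/\alpha}$\\
$R$ regularly varying of index $-\alpha$, or $J(x)\asymp|x|^{-1-\alpha}$ & $Q(r\ep/\theta)$\\
$R(x)\sim Ax^\rho e^{-\la\ln^\sigma x}$, $\sigma>1$ & $Q(\ep)$\\
$R(x)\sim Ax^\rho e^{-\la x^\alpha}$, $0<\alpha<1$ & $(\frac1\la\ln\frac1\ep)^{1/\alpha}$\\
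exponentially bounded, ignition & $\frac1{\la_r}\ln\frac1\ep$\\
exponentially bounded, bistable & $\frac{c^*}r\ln\frac1\ep$\\
\hline
\end{tabular}
\end{center}
The fourth line with $\alpha<\frac23$ already follows from \cite{ADK}, under their restrictions $r^-<1$ and $\int x^2J=1$. Neither restriction is needed here. On the other hand, the upper bounds of \cite{ADK} do not use the monotonicity of $J$, which we assume throughout. Corollary \ref{cor:light}-$(i)$ is the nonlocal counterpart of the limit suggested by the simulations of \cite{ADF}, which corresponds to $\Phi(\la)=\la^2$.

We do not claim that $\Lext=\Lprop$ for fixed $\ep$, and we do not identify the constant in front of $(\ln\frac1\ep)^{1/5}$.

\section{Extinction criterion}\label{s:ext}

The super-solution below is an additive variant of the one in \cite{ADF,ADK}. We use it on the whole time axis, and only where $f$ is close to its linearization.

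\begin{proposition}[Extinction criterion]\label{prop:ext}
Let $\rho>\ru$. For $L$ large enough, extinction occurs whenever $\ep<\E_\rho(L)$.
\end{proposition}

\begin{proof}
Choose $\eta\in(0,1-\theta)$ with $f(u)\le\rho(u-\theta)_+$ on $[0,\theta+\eta]$. Write $h(t)=h(t,L)$, and let $y'=\rho(y-\theta h)$, $y(0)=\ep$. Since $e^{-\rho t}y(t)\to\ep-\E_\rho(L)<0$, there is a first time $T$ at which $y=\theta h$. On $[0,T]$,
$$
0\le y(t)-\theta h(t)\le\theta\int_0^\infty\rho e^{-\rho s}\big(h(t+s)-h(t)\big)ds.
$$
The right-hand side tends to $0$ as $L\to+\infty$, uniformly in $t$. For bounded $t$ this is dominated convergence. For large $t$ it follows from $|h'(t)|\le e^{-t}\sum_i\frac{t^i}{i!}|\frac it-1|\le t^{-1/2}$. So we may assume that it is at most $\eta$.

By \eqref{Uh}, $\overline u:=\theta U_L+y$ satisfies $0\le\overline u\le\theta+y-\theta h\le\theta+\eta$ on $[0,T]$. Hence $f(\overline u)\le\rho(y-\theta h)=\partial_t\overline u-\D\overline u$. Therefore $u_L^\ep(T,0)\le\overline u(T,0)=\theta$, and \eqref{die} applies.
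\end{proof}

\section{Non-extinction criteria}\label{s:nonext}

By Theorem \ref{th:prop}, for each $\eta>0$, a solution propagates once it exceeds $\theta+\eta$ on an interval whose length is large enough in terms of $\eta$. We call such an interval a {\it plateau}.

\subsection{The ignition case}

\begin{proposition}\label{prop:ign}
Let $f$ be of the ignition type, $0<\rho<\rl$ and $0<\de<\frac12$. There is $K>0$ such that propagation occurs whenever $L>K$ and $\E_\rho(L-K)\le(1-2\de)\ep$.
\end{proposition}

\begin{proof}
Choose $\rho'\in(\rho,\rl)$ with $\rho'(1-2\de)\le\rho(1-\de)$, and $\eta\in(0,1-\theta)$ with $f(u)\ge\rho'(u-\theta)$ on $[0,\theta+\eta]$. Take $K$ so large that $\nu_{\de K}\le\rho'-\rho$ and that $(\theta+\de\eta/2)\1_{(-\de K/2,\de K/2)}$ leads to propagation. We may assume $\ep<\eta$. Define $T$ by $\ep e^{\rho T}=\eta$, write $h(t)=h(t,L-K)$, and set
$$
z(t,x):=\big(b(t)-\ep e^{\rho t}|x|/K\big)_+,\qquad b'=\rho b-\rho'\theta h,\quad b(0)=\ep.
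$$
Since $h$ is nondecreasing,
\begin{equation}\label{b}
\ep\ge e^{-\rho t}b(t)\ge e^{-\rho t}\big(b(t)-\theta h(t)\big)\ge\ep-\frac{\rho'}\rho\E_\rho(L-K)\ge\de\ep.
\end{equation}
Thus $z(t,\cdot)$ is a tent whose half-width lies in $[\de K,K]$, and $\D z\ge(\rho-\rho')z$ by Lemma \ref{lem:tent}.

Let $\underline u:=\theta U_L+z$, which is at most $\theta+\eta$ on $[0,T]$. Where $z>0$, \eqref{Uh} gives
$$
\partial_tz=\rho z-\rho'\theta h\le\D z+\rho'(z-\theta h)\le\D z+f(\underline u).
$$
Where $z=0$, the same inequality holds because $\D z\ge0$ and $f\ge0$. So $\underline u$ is a sub-solution, and $\underline u(0,\cdot)\le u_L^\ep(0,\cdot)$. By \eqref{b}, $\underline u(T,x)\ge\theta+\de\eta-\eta|x|/K$ for $|x|\le K$, which provides the plateau.
\end{proof}

\subsection{Heavy tails}

We treat long and short jumps separately, as in the classical large deviation bounds for sums \cite{Nag}.

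\begin{proposition}\label{prop:heavy}
The second implication of Theorem \ref{th:heavy} holds.
\end{proposition}

\begin{proof}
Put $\ell=(1-\de)L$. It suffices to consider $\ep=(1+\de)\theta R(\ell)/\rl$. Choose $0<r_1<\rl<r_2$ and $0<\eta<\min(\theta,1-\theta)$ such that
$$
\frac{r_2}{r_1}<1+\frac\de2,\qquad\frac{\theta+\eta}{r_1}<(1+\de)\frac\theta\rl,\qquad f(\theta+w)\ge\min(r_1w,r_2w)\ \text{ for }|w|\le\eta.
$$
Fix $N\ge1$ with $Nr_2\eta\ge M$. The function
$$
\Psi(Z):=\max\big\{-\theta,\ \min\{Z,\ N(Z+\eta)-\eta\}\big\}
$$
is nondecreasing and $N$-Lipschitz.

Let $\la:=(1-\de/4)\Lambda(\ell)$, which tends to $0$ as $L\to+\infty$. By \eqref{H}, $e^{\la|y|}\le CR(|y|)^{-1+\de/8}$ for $|y|\le\ell$, with $C$ independent of $\ell$. Moreover $\int_\R J(y)R(|y|)^{-1+\de/8}dy=8/\de$. Dominated convergence and \eqref{H} yield, as $L\to+\infty$,
\begin{equation}\label{kappa}
\kappa:=\int_{|y|\le\ell}J(y)\big(e^{\la|y|}-1\big)dy\to0,\qquad e^{-\la L}\le R(\ell)^{1+\de/2}.
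\end{equation}
Define $Z(t,x):=A(t)-B(t)\cosh\la x$ and $w:=\Psi(Z)$, where
$$
A'=r_1A-(\theta+\eta)R(\ell),\quad A(0)=\ep,\qquad B(t):=2e^{-\la L}e^{(r_2+N\kappa)t}.
$$
The function $A$ is increasing and $A(t)\ge C^{-1}R(\ell)e^{r_1t}$. Let $T$ be given by $A(T)=\eta$.

We claim that $\theta+w$ is a sub-solution on $[0,T]$. This is clear where $w=-\theta$. Elsewhere $\Psi'(Z)\in\{1,N\}$. We use $\cosh\la(x+y)\le e^{\la|y|}\cosh\la x$ for $|y|\le\ell$, and $-\theta\le w\le\eta$ for $|y|>\ell$, to get
$$
\D w\ge-N\kappa B\cosh\la x-(\theta+\eta)R(\ell).
$$
Since $\Psi'(Z)\ge1$, it follows that
$$
\partial_tw-\D w\le\Psi'(Z)\,(r_1A-r_2B\cosh\la x)\le\Psi'(Z)\min(r_1Z,r_2Z).
$$
If $Z>-\eta$, then $w=Z$ and the right-hand side is at most $f(\theta+w)$. If $Z<-\eta$, it is at most $-Nr_2\eta\le-M\le f(\theta+w)$. This proves the claim.

At $t=0$ we have $w\le\ep$, and $w=-\theta$ for $|x|\ge L$. Hence $u_L^\ep\ge\theta+w$ on $[0,T]$. By \eqref{kappa},
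$$
B(T)\le CR(\ell)^{1+\de/2-(r_2+N\kappa)/r_1}\to0.
$$
So $w(T,\cdot)\to\eta$ locally uniformly as $L\to+\infty$, which provides the plateau.
\end{proof}

\section{Reduction to a monostable front}\label{s:front}

Here $f$ is as in Theorem \ref{th:bist}. We extend it linearly to $u<0$, so that $F$ is $C^{1,\ga}$ on $[\theta-1,+\infty)$. The function $V:=\theta-u_L^\ep$ solves
$$
\mathcal NV:=\partial_tV-\D V-F(V)=0,\qquad V(0,x)=-\ep\ \text{ if }|x|<L,\quad V(0,x)=\theta\ \text{ otherwise}.
$$
Fix $\theta_0\in(\theta/2,\theta)$ and $\mu>0$ such that $F'\le-\mu$ on a neighborhood of $[\theta_0,+\infty)$.

We follow the method of Fife and McLeod \cite{FM}, in which errors are absorbed by shifting a traveling wave. Since \eqref{mono} may have no traveling wave, we shift in time a solution that increases at a controlled rate.

\subsection{A reference solution}

\begin{lemma}\label{lem:growth}
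For each $\theta_1\in(0,\theta)$ there are $k,\rho>0$ with the following property. If $\mathcal NW=0$, $0\le W\le\theta$ and $W$ is nonincreasing in $x$, then
$$
W(t+1+s,x)\ge\min\big(ke^{\rho s}W(t,x),\theta_1\big)\qquad(t,s\ge0,\ x\in\R).
$$
\end{lemma}

\begin{proof}
Choose $\rho$ with $F(a)\ge2\rho a$ on $[0,\theta_1]$, and $K$ with $\nu_K\le\rho$. Let $k:=\PP(X_1\ge K)>0$. Since $F\ge0$, we have $W(t+1,\cdot)\ge kW(t,x)$ on $(-\infty,x+K]$. By Lemma \ref{lem:tent},
$$
(s,y)\mapsto\min\big(ke^{\rho s}W(t,x),\theta_1\big)\min\big(1,(x+K-y)_+/K\big)
$$
is a sub-solution. We evaluate it at $y=x$.
\end{proof}

For $0<\eta<\theta-\theta_0$, choose $K_\eta$ with $F(a)\ge2\nu_{K_\eta}a$ on $[0,\theta-\eta]$. Let $W$ solve $\mathcal NW=0$ with initial datum
$$
\phi(x):=(\theta-\eta)\min\big(1,(-x)_+/K_\eta\big).
$$
Lemma \ref{lem:tent} gives $\D\phi+F(\phi)\ge F(\phi)/2\ge0$. So $W$ is nondecreasing in $t$. It is also continuous and nonincreasing in $x$, it vanishes at $x=+\infty$, and $W\le v$.

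\begin{lemma}\label{lem:Wt}
There is $c_0>0$, independent of $\eta$, such that $\partial_tW\ge c_0W$ wherever $W\le\theta_0$.
\end{lemma}

\begin{proof}
The constants in this proof do not depend on $\eta$. By Lemma \ref{lem:growth} with $\theta_1\in(\theta_0,\theta)$, there is $s_0$ such that $W(t-s_0,x)\le W(t,x)/2$ whenever $t\ge s_0$ and $W(t,x)\le\theta_0$. The function $Z:=\partial_tW\ge0$ satisfies $\partial_tZ=\D Z+F'(W)Z\ge-(1+M)Z$. Hence $Z(t',x)\le CZ(t,x)$ for $(t-s_0)_+\le t'\le t$.

Let $W(t,x)\le\theta_0$. If $t\ge s_0$, then $W(t,x)/2\le\int_{t-s_0}^tZ(t',x)dt'\le CZ(t,x)$. If $t<s_0$, then $W(t,x)\le\phi(x)+CZ(t,x)$, and $\phi(x)\le CF(\phi(x))\le CZ(0,x)\le CZ(t,x)$.
\end{proof}

By Lemma \ref{lem:growth}, for $T$ large there is $\ell(T)>0$ such that $W(T,\ell(T))=\eta/2$. We also set
\begin{equation}\label{S}
S(a):=\int_a^{\theta/2}\frac{ds}{F(s)}=\frac1r\ln\frac1a+\mathrm{const}+O(a^\ga)\quad\text{as }a\to0.
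\end{equation}

\subsection{Sub- and super-solutions}

\begin{proposition}\label{prop:bist}
Let $\de\in(0,1]$. There is $C>0$ such that, for each small enough $\eta$, there is $K>0$ for which the following holds for all large $T$, with $\ell=\ell(T)$.
\begin{itemize}
\item[(i)] If $\ep=\eta e^{-r(T+\de/2)}$, then $\Lext\ge\ell$.
\item[(ii)] If $\ep=\eta e^{-r(T-\de/2)}$, then $\Lprop\le\ell+K$.
\item[(iii)] $m(t)\le\ell+K$ for $T\le t\le T+S(\eta/2)-C\eta^\ga$.
\item[(iv)] $m(t)\ge\ell-K$ for $T+S(\eta/2)+\eta^\ga\le t\le T+S(\eta/2)+1$.
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{Construction.} Let $\ep$ be as in $(i)$ or $(ii)$, and let $p'=-F(-p)$, $p(0)=\ep$. Since $p'/p=r+O(p^\ga)$,
\begin{equation}\label{p}
p(t)=\ep e^{rt}(1+O(\eta^\ga))\quad\text{on }[0,T+1].
\end{equation}
On this interval we define, with $c_1:=\ga\min(c_0,r)$,
$$
\omega(t):=\eta^\ga\big(e^{-\mu t/2}+e^{-c_1(T-t)}\big),\qquad q:=A_1\omega,\qquad\xi(t):=A_2\int_0^t\omega,\qquad\tau_\pm(t):=t\pm\xi(t).
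$$
The constants $A_1$ and then $A_2$ are chosen below, independently of $\eta$ and $T$. The functions $q$, $\xi$, $\xi'$ are $O(\eta^\ga)$, and we take $\eta$ so small that they are at most $\frac12$. Note that $q'\ge-\frac\mu2q$. Let $T_\pm=T+O(\eta^\ga)$ be given by $\tau_\pm(T_\pm)=T$. For $L'\ge\ell$ and $0\le t\le T_\pm$, set
$$
V_\pm:=(1\pm q)(a+b)-p,\qquad a:=W(\tau_\pm,L'-x),\quad b:=W(\tau_\pm,L'+x).
$$
We claim that $\pm\mathcal NV_\pm\ge0$. By symmetry we may take $x\ge0$, so that $b\le a$. Lemma \ref{lem:Wt} gives $b\le W(\tau_\pm,\ell)\le\frac\eta2e^{-c_0(T-\tau_\pm)}$. Together with \eqref{p}, this shows that
\begin{equation}\label{small}
b+p\le b^\ga+p^\ga\le C\omega.
\end{equation}
Here and in the two cases below, $C$ does not depend on $A_1$, $A_2$, $\eta$, $T$, $L'$. Since $\partial_tW\ge0$, a direct computation gives
$$
\pm\mathcal NV_\pm\ge q'(a+b)+\tfrac12\xi'\,\partial_tW(\tau_\pm,L'-x)\mp G_\pm,
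$$
where
$$
G_\pm:=F\big((1\pm q)(a+b)-p\big)-(1\pm q)\big(F(a)+F(b)\big)-F(-p).
$$

\textbf{First case: $a\ge\theta_0$.} By \eqref{small}, $G_\pm=F((1\pm q)a)-F(a)\mp qF(a)+O(\omega)$. For $\eta$ small, $F'\le-\mu$ between $a$ and $(1\pm q)a$. Since $F(a)\ge0$, we get $\pm G_\pm\le-\mu qa+C\omega$. Also $q'(a+b)\ge-\frac\mu2qa-C\omega$. Thus
$$
\pm\mathcal NV_\pm\ge\Big(\frac\mu2\theta_0A_1-C\Big)\omega\ge0
$$
for $A_1$ large.

\textbf{Second case: $a<\theta_0$.} Since $F(0)=0$ and $F'$ is H\"older continuous,
$$
|F(\alpha+\beta)-F(\alpha)-F(\beta)|=\Big|\int_0^\alpha\big(F'(s+\beta)-F'(s)\big)ds\Big|\le C\alpha|\beta|^\ga\qquad(\alpha\ge0).
$$
We apply this to $(\alpha,\beta)=(a,b)$ and $(a+b,-p)$, and find $|G_\pm|\le C(q+b^\ga+p^\ga)a$. By Lemma \ref{lem:Wt} and \eqref{small},
$$
\pm\mathcal NV_\pm\ge\Big(\frac{c_0}2A_2-C(1+A_1)\Big)\omega a\ge0
$$
for $A_2$ large. The claim is proved. We also take $A_1$ large enough that $(1+q(0))(\theta-\eta)\ge\theta+\ep$, which is possible since $q(0)\ge A_1\eta^\ga$.

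\textbf{Conclusion.} $(i)$ Take $L=L'=\ell$. Since $\phi$ vanishes on $[0,+\infty)$, we have $V_-(0,\cdot)\le V(0,\cdot)$. By \eqref{p},
$$
V(T_-,0)\ge(1-q(T_-))\eta-p(T_-)=\eta\big(1-e^{-r\de/2}+O(\eta^\ga)\big)>0,
$$
and \eqref{die} applies.

$(ii)$ Take $L=L'+K_\eta$, so that $V_+(0,\cdot)\ge V(0,\cdot)$. For $|x|\le L'-\ell$,
$$
V(T_+,x)\le(1+q(T_+))\eta-p(T_+)=\eta\big(1-e^{r\de/2}+O(\eta^\ga)\big)\le-r\de\eta/4.
$$
This is a plateau if $L'-\ell$ is large enough in terms of $\de$ and $\eta$.

$(iii)$ The above computation with $b=p=0$ shows that $(1+q)W(\tau_+,x-K_\eta)$ is a super-solution to \eqref{mono}. Hence $v(T_+,\cdot)\le(1+O(\eta^\ga))\eta/2$ on $[\ell+K_\eta,+\infty)$. By \eqref{S}, the solution of $y'=F(y)$ issued from this value at time $T_+$ remains below $\theta/2$ during the stated time interval, with a margin that depends only on $\eta$, provided $C$ is large. Lemma \ref{lem:loc} then gives $v(t,\ell+K)<\theta/2$ for $K$ large.

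$(iv)$ We have $v(T,\cdot)\ge W(T,\cdot)\ge\eta/2$ on $(-\infty,\ell]$, and we use Lemma \ref{lem:loc} in the same way.
\end{proof}

\section{Quantitative estimates of the threshold}\label{s:quant}

\subsection{The first term}

\begin{proof}[Proof of Theorem \ref{th:heavy}]
For extinction, combine Proposition \ref{prop:ext} and Lemma \ref{lem:E}-$(ii)$, with $\ru<\rho<\ru/(1-\de)$. Propagation is Proposition \ref{prop:heavy}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:heavy}]
Let $s>1$, and let $\sigma<1$ satisfy $R(sx)\le\sigma R(x)$ for large $x$. For $\de$ small in terms of $s$ and $\sigma$, and then $\ep$ small, $L=s^2Q(\rl\ep/\theta)$ meets the propagation criterion of Theorem \ref{th:heavy}, and $L=s^{-2}Q(\ru\ep/\theta)$ meets the extinction criterion. Now let $s\to1$. If $R(sx)/R(x)\to0$ for all $s>1$, then $Q(C\ep)\sim Q(\ep)$ for all $C>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ign}]
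Let $\nu$ be given by Lemma \ref{lem:E}-$(i)$ for $\rho=r$ and $\de/2$. Since $(1-\de/2)(1+\de)\ge1$, the first condition implies $\ep<\E_{r+\nu}(L)$, and Proposition \ref{prop:ext} applies. For any fixed $K$ and $L$ large, the second condition implies
$$
\E_{r-\nu}(L-K)\le(1+\de/2)\,\E_r((1-\de)L)\le\frac{1+\de/2}{1+\de}\,\ep,
$$
and Proposition \ref{prop:ign} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bist}]
Given $\ep$, define $T$ as in $(i)$, respectively $(ii)$, of Proposition \ref{prop:bist}. Since $T_\ep=S(\ep/2)$, \eqref{S} gives
$$
T+S(\eta/2)=T_\ep-\de/2+O(\eta^\ga),\qquad\text{respectively}\qquad T+S(\eta/2)=T_\ep+\de/2+O(\eta^\ga).
$$
Fix $\eta$ small in terms of $\de$. In the first case, $(i)$ and $(iii)$ give $\Lext\ge m(T_\ep-\de)-K$. In the second, $(ii)$ and $(iv)$ give $\Lprop\le m(T_\ep+\de)+2K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:light}]
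Part $(i)$ follows from Theorem \ref{th:ign} and Lemma \ref{lem:E}-$(iii)$.

For $(ii)$, by Theorem \ref{th:bist}, only the statements on $c^*$ need a proof. They are of a classical nature \cite{Wei}, and we include the argument to cover all our kernels. Fix a small $\eta$ and let $n(t):=\sup\{x:W(t,x)\ge\theta-\eta\}$. Then $W(t,\cdot)\ge\phi(\cdot-n(t))$, so $n(t+s)\ge n(t)+n(s)$. As $n$ is also nondecreasing, $n(t)/t$ has a limit $c^*$. Proposition \ref{prop:bist}-$(iii)$ and Lemma \ref{lem:growth} give $n(t)\le m(t)\le n(t+C)+C$ for large $t$. So $m(t)/t\to c^*$.

Let $r_*:=\sup_{0<s\le\theta}F(s)/s$. Then $v(t,x)\le\theta e^{(r_*+\Phi(\la))t-\la x}$ for all $\la>0$, so $c^*\le c(r_*)$.

Next let $0<\rho<r$ and $0<c<c(\rho)$. Then $I(c)\le\rho c/c(\rho)<\rho$. By \eqref{cramer}, $e^{\rho t_0}\PP(X_{t_0}\ge ct_0)\ge1$ for some integer $t_0\ge1$. For $a>0$ small, the solution issued from $a\1_{(-\infty,0]}$ stays, up to time $t_0$, in the range where $F(s)\ge\rho s$. It is therefore at least $a$ on $(-\infty,ct_0]$ at time $t_0$. Iterating and using Lemma \ref{lem:growth}, we get $c^*\ge c$. Since $c(\rho)\ge\frac\rho rc(r)$, we conclude that $c(r)\le c^*\le c(r_*)$. Finally, $r_*=r$ if $f(u)\ge r(u-\theta)$ on $[0,\theta]$.
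\end{proof}

\subsection{The second term}

\begin{proof}[Proof of Theorem \ref{th:second}-$(ii)$]
We use Graham's theorem \cite{Gra}. Let $J$ be compactly supported, and let $F\in C^{1,\ga}$ vanish at $0$ and $\theta$ and satisfy $0<F(s)\le F'(0)s$ in between. If the infimum $c(F'(0))$ is attained at some $\la^*$, then the solution of \eqref{mono} satisfies
$$
m(t)=c(F'(0))\,t-\frac3{2\la^*}\ln t+O(1).
$$
The infimum is attained here, since $J$ is even and thus $\Phi(\la)/\la\to+\infty$. We insert this expansion into Theorem \ref{th:bist}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:second}-$(i)$]
Write $\la=\la_r$, so that $\Phi(\la)=r$, and set $c:=\Phi'(\la)$, $t_*:=L/c$ and $m_2:=\int x^2J$. It suffices to prove that, for $L$ large, propagation occurs for $\ep=e^{-\la L+C_1L^{1/5}}$ with $C_1$ large, and extinction occurs for $\ep=e^{-\la L+\kappa L^{1/5}}$ with $\kappa\in(0,1)$ small. The constants $C$ below do not depend on $C_1$ or $\kappa$.

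We use $\chi(s):=(1-s^2)_+^2$, for which $\chi''=12s^2-4$ on $(-1,1)$ and $0\le-s\chi'\le1$. We also use the identity
\begin{equation}\label{taylor}
\D\varphi(x)=\frac12\int_\R J(y)\int_{-|y|}^{|y|}(|y|-|w|)\,\varphi''(x+w)\,dw\,dy.
\end{equation}

\textbf{Propagation.} Let $\beta:=m_2/4$. For $K$ large and a suitable $C_0$,
\begin{equation}\label{Dchi}
\D[\chi(\cdot/K)](x)\ge K^{-2}\big(2\beta-C_0\chi(x/K)\big)\qquad(|x|<K).
\end{equation}
Indeed, if $\frac34K\le|x|<K$, then $\chi''\ge2$ on the inner half of the range of $w$ in \eqref{taylor}, and $\chi''\ge0$ on the outer half. If $|x|\le\frac34K$, then $\chi(x/K)$ is bounded from below and $\chi''\ge-4$. Enlarging $C_0$, we also have $f(\theta+s)\ge(r-C_0s^\ga)s$ for $0\le s\le\eta$, where $\eta>0$ is small and $C_0\eta^\ga\le r/4$. Define
$$
K(t):=\min\big(L^{1/5}+\beta|t-t_*|L^{-2/5},\ L^{2/5}\big),\qquad b'=\big(r-C_0b^\ga-C_0K^{-2}\big)b,\quad b(0)=\ep.
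$$
Let $T$ be the time at which $b=\eta$. On $[0,T]$ we have $b'\ge rb/2$, so $T\le2\la L/r$ and $\int_0^Tb^\ga\le C$. Also $\int_0^TK^{-2}\le CL^{1/5}$. Therefore $b(t)\ge\ep e^{rt-CL^{1/5}}$.

For $s$ small, Chernoff's bound gives
$$
h(t,L-K)\le2\exp\big(rt-\la L+(\la+s)K+cs(t-t_*)+Cs^2t\big).
$$
The choice $s=-\frac{2\la\beta}cL^{-2/5}\operatorname{sgn}(t-t_*)$ yields $h(t,L-K(t))\le e^{rt-\la L+CL^{1/5}}$ on $[0,T]$. Hence, for $C_1$ large,
\begin{equation}\label{hb}
M\,h(t,L-K(t))\le\beta\,b(t)K(t)^{-2}\quad\text{on }[0,T].
\end{equation}
Let $z:=b(t)\chi(x/K(t))$ and $\underline u:=\theta U_L+z$. Since $K|K'|\le\beta$, we have $\partial_tz\le b'\chi+\beta bK^{-2}$. For $|x|<K$, \eqref{Uh} and \eqref{hb} give $f(\underline u)\ge(r-C_0b^\ga)z-\beta bK^{-2}$, and then \eqref{Dchi} gives $\partial_tz\le\D z+f(\underline u)$. This inequality is obvious for $|x|\ge K$. So $\underline u$ is a sub-solution. By \eqref{hb} and $K\ge L^{1/5}$, we have $\underline u(T,\cdot)\to\theta+\eta$ locally uniformly as $L\to+\infty$, which provides a plateau.

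\textbf{Extinction.} We first note that, for $t$ large and $y-ct=O(t^{3/5})$,
\begin{equation}\label{ld}
\PP(X_t\ge y)\ge C^{-1}t^{-1/2}\exp\big(rt-\la y-C(y-ct)^2/t\big).
\end{equation}
To see this, tilt the law of $X_t$ by $e^{\la'x}$, where $t\Phi'(\la')=y$. Then $|\la'-\la|\le C|y-ct|/t$, and the tilted law has mean $y$ and variance of order $t$. By the Berry--Esseen theorem it gives mass at least $C^{-1}t^{-1/2}$ to $[y,y+C]$, for $C$ large. Hence $\PP(X_t\ge y)\ge C^{-1}t^{-1/2}e^{t\Phi(\la')-\la'y}$, and \eqref{ld} follows from $\Phi(\la')\ge r+c(\la'-\la)$.

By strict convexity $r<\la c$, so $\ep e^{rt_*}$ is exponentially small in $L$. Comparison with the ordinary differential equation shows that $u:=u_L^\ep$ satisfies $f(u)\le r_L(u-\theta)_+$ on $[0,t_*]$, with $r_L:=r+1/L$. Thus $z:=u-\theta U_L\ge0$ satisfies
$$
\partial_tz\le\D z+r_L\big(z-\theta(1-U_L)\big)_+,\qquad z\le C\ep e^{rt}\qquad\text{on }[0,t_*].
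$$
Let $K:=AL^{1/5}$ and $t_1:=t_*-L^{3/5}$. For $t_1\le t\le t_*$ and $|x|\ge K$, \eqref{ld} gives
$$
1-U_L(t,x)\ge\PP(X_t\ge L-K)\ge\exp\big(rt-\la L+(\la A-C)L^{1/5}\big),
$$
where $C$ does not depend on $A$, provided $L$ is large in terms of $A$. Fix $A$ with $\la A\ge C+2$. Then the reaction vanishes for $|x|\ge K$, and
$$
\partial_tz\le\D z+r_L\1_{(-K,K)}z\quad\text{on }[t_1,t_*].
$$
Let $\psi(x):=1+\chi(x/(4K))\in[1,2]$. By \eqref{taylor}, $\D\psi\le-m_2/(16K^2)$ for $|x|<K$, and $\D\psi\le CK^{-2}$ everywhere. Hence, for $L$ large,
$$
\D\psi+r_L\1_{(-K,K)}\psi\le\Big(r_L-\frac{m_2}{32K^2}\Big)\psi.
$$
By comparison,
$$
z(t_*,0)\le C\ep\exp\Big(rt_*-\frac{m_2}{32A^2}L^{1/5}\Big).
$$
On the other hand, \eqref{ld} gives $\theta h(t_*,L)\ge C^{-1}L^{-1/2}e^{rt_*-\la L}$. If $\kappa<m_2/(32A^2)$, then $u(t_*,0)=\theta-\theta h(t_*,L)+z(t_*,0)<\theta$ for $L$ large, and \eqref{die} applies.
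\end{proof}

\section{Propagation threshold}\label{s:prop}

We now prove Theorem \ref{th:prop}. The use of the energy to build a compactly supported sub-solution goes back, for this equation, at least to \cite{BR}. For a Lipschitz function $k$ on $[0,1]$ and $\varphi\in L^1(\R)$ with $0\le\varphi\le1$, set
\begin{equation}\label{energy}
E_k(\varphi):=\int_\R\int_0^{\varphi(x)}k(s)\,ds\,dx-\frac12\int_\R\varphi\,J*\varphi\ \ge\ \int_\R\int_0^{\varphi(x)}(k(s)-s)\,ds\,dx.
\end{equation}
Observe that $\overline g(s)\ge s$ for $s\le\min(\overline g(\theta),1)$, in particular on $[0,\theta]$, and that $\overline g(s)\le s$ for larger $s$.

\begin{proof}[Proof that \eqref{P} is sufficient]
Choose $b\in(\theta,1)$ and $\sigma>0$ such that $k(s):=\overline g(s)+\sigma s$ satisfies $\int_0^bk<b^2/2$. The function $k$ is strictly increasing, and $\tilde f(s):=s-k(s)\le f(s)$. As $\ell\to+\infty$,
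$$
\frac1{2\ell}E_k\big(b\1_{[-\ell,\ell]}\big)\to\int_0^bk-\frac{b^2}2<0.
$$
Fix $\ell$ such that this energy is negative. On the set $\{0\le\varphi\le b\1_{[-\ell,\ell]}\}$, the first term of $E_k$ is convex and the second is weakly continuous in $L^2$. So $E_k$ has a minimizer $\varphi$ there, and
$$
k(\varphi)=\min\big(J*\varphi,k(b)\big)\quad\text{on }[-\ell,\ell].
$$
Thus $\varphi$ is continuous on $[-\ell,\ell]$, and $J*\varphi\ge k(\varphi)$ on $\R$. Since $E_k(\varphi)<0$, \eqref{energy} forces $\max\varphi>\theta$.

The solution of $\partial_t\tilde u=\D\tilde u+\tilde f(\tilde u)$ issued from $\varphi$ increases to a function $U$ with $0<U\le1$ and $k(U)=J*U$. In particular $U$ is continuous. The set $Y:=\{y:U(\cdot+y)\ge\varphi\}$ is closed and contains $0$. Let $y\in Y$, and suppose that $U(\cdot+y)=\varphi$ somewhere in $[-\ell,\ell]$. At the largest such point $x_0$ we have $J*(U(\cdot+y)-\varphi)(x_0)\le0$. This is impossible, because $U(\cdot+y)-\varphi$ is nonnegative on $\R$ and positive on $(x_0,+\infty)$. So the inequality is strict on $[-\ell,\ell]$, and $Y$ is open. Hence $Y=\R$ and $U\ge\max\varphi$.

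Now let $\ep>0$. By Lemma \ref{lem:loc}, for $L$ large, $u_L^\ep\ge b$ on $[-\ell,\ell]$ at some time. By comparison with $\tilde u$, we get $\liminf_{t\to\infty}u_L^\ep(t,x)\ge\max\varphi>\theta$. This holds locally uniformly, by monotonicity in $|x|$. A last application of Lemma \ref{lem:loc} shows that $u_L^\ep\to1$ locally uniformly.
\end{proof}

\begin{proof}[Proof that \eqref{P} is necessary]
Assume that \eqref{P} fails. By the sign pattern of $\overline g(s)-s$ and \eqref{energy}, $E_{\overline g}\ge0$. Suppose that $u=u_L^\ep$ propagates, with $b:=\theta+\ep<1$. Then $u(t_1,\cdot)\ge b\1_{(-L-1,L+1)}$ for some $t_1>0$. By iteration, the running maximum $U(t,x):=\max_{s\le t}u(s,x)$ satisfies
\begin{equation}\label{speed}
U\big(t_1(|x|+1),x\big)\ge b\qquad(x\in\R).
\end{equation}
The map $t\mapsto U(t,\cdot)$ is locally Lipschitz into $L^1\cap L^\infty$, and for almost every $t$,
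$$
\frac d{dt}E_{\overline g}(U)=-\int_\R\big(J*U-\overline g(U)\big)\,\partial_tU\,dx.
$$
Since $U$ is nondecreasing in $t$ and bounded, the region $|x|<L$ makes a bounded contribution to the time integral of this expression.

Let $|x|\ge L$ and $0<a\le U(t,x)$. At the first time $s\le t$ at which $u(s,x)=a$, we have $\partial_tu(s,x)\ge0$. Hence $g(a)\le J*u(s,x)\le J*U(t,x)$. It follows that $J*U\ge\overline g(U)$ for $|x|\ge L$.

Let $\Sigma:=\{a\in[0,b]:g(a)=\overline g(a)\}$. This set has positive measure, since $\overline g$ is Lipschitz, nonconstant on $[0,b]$, and locally constant on $[0,b]\setminus\Sigma$. Where $\partial_tU>0$ we have $U=u$ and $\partial_tU=J*u-g(U)$. If moreover $U\in\Sigma$, then $J*U-\overline g(U)\ge\partial_tU$. As $E_{\overline g}\ge0$, we conclude that
$$
\int_{|x|\ge L}\int_0^\infty(\partial_tU)^2\,\1_\Sigma(U)\,dt\,dx<+\infty.
$$
But for $|x|\ge L$, \eqref{speed} gives $\int_0^{t_1(|x|+1)}\partial_tU\,\1_\Sigma(U)\,dt=|\Sigma|$. By the Cauchy--Schwarz inequality, the inner integral above is at least $|\Sigma|^2/(t_1(|x|+1))$. This is not integrable in $x$, a contradiction.
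\end{proof}

\end{document}
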